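\documentclass[a4paper,reqno,10pt,oneside]{amsart}
\usepackage{amsmath,amssymb,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\Cy}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\be}{\mathbf{e}}

\begin{document}

\title[The singular $n$-Liouville equation]{Symmetry, symmetry breaking and multiplicity for the singular $n$-Liouville equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study solutions of finite mass to $-\Delta_n u=e^u-\gamma\delta_0$ in $\R^n$, $n\geq 3$. They are classified for all $\gamma$ below a positive threshold. Once the mass exceeds that of two bubbles, non-radial solutions exist for all but finitely many $\gamma$, in contrast with the planar case. For $n\geq 4$ the number of inequivalent solutions tends to infinity with the mass, also in the presence of a weight $|x|^{n\alpha}$.
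\end{abstract}

\maketitle

\section{Introduction}
\noindent Entire solutions of finite mass describe the blow-up profiles of equations with an exponential nonlinearity. For $-\Delta_n u=e^u$ in $\R^n$, where $\Delta_n$ is the $n$-Laplacian, they were classified by Chen and Li \cite{ChLi} for $n=2$ and by Esposito \cite{Esp1} for all $n$. Up to translations and dilations the only one is the bubble
\begin{equation}\label{bubble}
\log\frac{c_n}{(1+|x|^{\frac{n}{n-1}})^n},\qquad c_n=n\Big(\frac{n^2}{n-1}\Big)^{n-1},
\end{equation}
of mass $c_n\omega_n$, $\omega_n=|B_1(0)|$. The corresponding blow-up theory is developed in \cite{EsLu1,EsLu2,EsMo}. At a singular source the limiting problem becomes
\begin{equation}\label{D}
-\Delta_n u=e^u-\gamma\delta_0\ \hbox{ in }\R^n,\qquad \int_{\R^n}e^u<+\infty,
\end{equation}
which is the case $\alpha=0$ of
\begin{equation}\label{P}
-\Delta_n u=|x|^{n\alpha}e^u-\gamma\delta_0\ \hbox{ in }\R^n,\qquad \int_{\R^n}|x|^{n\alpha}e^u<+\infty.
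\end{equation}
Solutions are distributional ones in $C^1(\R^n\setminus\{0\})\cap W^{1,n-1}_{loc}(\R^n)$. Two of them are \emph{equivalent} if they differ by an orthogonal map and a dilation $u\mapsto u(\lambda\,\cdot)+n(\alpha+1)\log\lambda$.

\medskip\noindent For $n=2$ Prajapat and Tarantello \cite{PrTa} found all solutions of \eqref{D}: for $\gamma\neq0$, non-radial ones exist exactly when $\gamma=4\pi,8\pi,\dots$ For $n\geq3$ Esposito \cite{Esp2} proved that solutions of \eqref{P} are logarithmic at $0$ and at $\infty$, and that their mass is $\gamma+\gamma_\infty$, where
\begin{equation}\label{quant}
\gamma_\infty^{\frac n{n-1}}-|\gamma|^{\frac n{n-1}}=(\alpha+1)(c_n\omega_n)^{\frac1{n-1}}(\gamma+\gamma_\infty).
\end{equation}
For \eqref{D} he showed that $\gamma>-n^n\omega_n$ and constructed radial solutions for $\gamma>0$. He left open the classification, and in particular for which $\gamma$ there are other solutions. Later work concerns the case $\gamma=0$ of \eqref{P}, which for $n\geq 3$ is not equivalent to \eqref{D}. Ciraolo, Esposito and Li \cite{CEL} classified its solutions for $-1<\alpha\leq0$, and Dai, Duan, Gui and Li \cite{DDGL} found non-radial branches bifurcating from a discrete set of values $\alpha>0$. As far as we know, for \eqref{D} with $n\geq3$ there is no $\gamma\ne0$ for which the question has been decided.

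\medskip\noindent Our first result is a classification.
\begin{thm}\label{thm1}
Let $n\geq3$. There exists $\gamma_0>0$ such that, for every $\gamma\in(-n^n\omega_n,\gamma_0]\setminus\{0\}$, problem \eqref{D} has exactly one solution up to dilations, and this solution is radial. The same is true for \eqref{P} when $\alpha,\gamma\geq0$ and $0<\alpha+\gamma\leq\gamma_0$.
\end{thm}
\noindent In particular the classification in \cite{CEL} extends to small $\alpha>0$. The mass in \eqref{D} increases with $\gamma$, and by \eqref{quant} it equals $2c_n\omega_n$ at
$$\gamma_*=s_*c_n\omega_n,\qquad\hbox{where } s_*\in(0,1) \hbox{ solves } (2-s_*)^{\frac n{n-1}}-s_*^{\frac n{n-1}}=2 .$$
For $n=2$ this gives $\gamma_*=4\pi$, and beyond $\gamma_*$ non-radial solutions are the exception. In higher dimensions they are the rule.
\begin{thm}\label{thm2}
Let $n\geq3$. For all but finitely many $\gamma>\gamma_*$, problem \eqref{D} has a non-radial solution, invariant under $O(n-1)\times O(1)$.
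\end{thm}
\noindent For large mass there are many more solutions. When $n\geq4$ write $\R^n=\mathbb{C}^2\times\R^{n-4}$ and set
$$L_k=\{(z_1,z_2,0)\in\Sp:\ z_1^k=z_2^k\},\qquad k\geq1.$$
This is the Hopf link made of $k$ great circles of $\mathbb{S}^3$. When $n=3$ let $L_1$ be the equator of $\mathbb{S}^2$.
\begin{thm}\label{thm3}
Let $n\geq4$ and $k\geq1$, or $n=3$ and $k=1$. If $\alpha_j,\gamma_j\geq0$ and $\alpha_j+\gamma_j\to+\infty$, there are solutions $u_j$ of \eqref{P} with parameters $(\alpha_j,\gamma_j)$ such that
$$\frac{|x|^{n\alpha_j}e^{u_j}\,dx}{\int_{\R^n}|x|^{n\alpha_j}e^{u_j}}$$
converges weakly to the uniform probability measure on $L_k$. Consequently, for $n\geq4$ the number of inequivalent solutions of \eqref{P} tends to infinity as $\alpha+\gamma\to+\infty$ with $\alpha,\gamma\geq0$.
\end{thm}
\noindent Thus the question in \cite{Esp2} is answered for every $\gamma$ outside the bounded interval $(\gamma_0,\gamma_*]$ and a finite set. We do not decide these remaining values, and $\gamma_0$ is not explicit. We also do not know whether the number of solutions is unbounded for $n=3$.

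\medskip\noindent Here are the ideas of the proofs. For $\gamma<0$ the isoperimetric argument of \cite{Esp1,KePa} can still be used. For $\gamma>0$ the superlevel sets have a hole, and the equation degenerates on a whole sphere at the radial solution. As Gui and Moradifam \cite{GuMo} do in the plane, we compare $u$ with its reflection across a hyperplane through $0$. A balance of forces at the source shows that their difference, unless it is zero, changes sign in each half-space. For small $\gamma$ this is ruled out by a weighted Poincar\'e inequality which is uniform near the source.

Theorem \ref{thm2} rests on an alternative. If the radial solution is unstable for spherical harmonics of degree two, we minimize in a cone of functions that cannot concentrate at points; see \cite{BNW,Moa} for invariant cones and convex constraints. If it is strictly stable, there is a mountain pass between it and a pair of bubbles, as in Struwe and Tarantello \cite{StTa}.

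Theorem \ref{thm3} uses that splitting a curve into two copies at distance $\eta$ costs an energy of order at least $\eta^{\frac1{n-1}}$, while moving it by $\eta$ gains only $O(\eta)$. This makes $L_k$ a strict local minimum of a limiting energy in a symmetry class. We then minimize over densities, as in Turkington \cite{Tur}, with a penalization in the spirit of del Pino and Felmer \cite{dPF}. Concentration along a curve in planar domains was obtained by other methods in \cite{KPV}.

\medskip\noindent Section 2 contains the radial solutions and a compactness result. Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections 3, 4 and 5, respectively. From now on $n\geq3$ and $\alpha\geq 0$.

\section{Radial solutions and compactness}
\noindent By conformal invariance we work on the cylinder $\Cy=\R\times\Sp$, with $x=e^t\theta$. The gradient on $\Cy$ is $\nabla=(\partial_t,\nabla_\theta)$ and the Euclidean one is $D$. The measure on $\Cy$ is normalized so that $S_t=\{t\}\times\Sp$ has area $1$, and $\bar u(t)=\int_{S_t}u$. A \emph{slab} is a set $\{\tau<t<\tau+1\}$. Put
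$$A(p)=|p|^{n-2}p\quad\hbox{(for vectors and scalars)},\qquad \kappa=n(\alpha+1),\qquad\beta=\frac{n^2}{n-1}.$$
We use the local $L^\infty$ and $C^{1,\eta}$ estimates of \cite{Dib,Ser,Tol} freely, together with the following facts.
\begin{itemize}
\item[(S)] Suppose that on an end of $\Cy$ either $-\Delta_nu=e^{u+\kappa t}\in L^1$, or $u$ is $n$-harmonic with bounded gradient. Then, for some $p\in\R$, $u-pt$ is bounded and $\nabla u\to p\,\partial_t$ uniformly at that end (\cite[Theorem 1.1]{Esp2} and \cite[Theorem 1.1]{KiVe}).
\item[(L)] An $n$-harmonic function on $\Cy$ with bounded gradient has the form $pt+c$. Indeed, the two slopes in (S) agree because the flux is constant, and \cite[Corollary 2.2]{KiVe} applies.
\item[(E)] If on an end $\nabla u-p\,\partial_t\in L^n$ and $\Delta_nu\in L^r$ for all $r<\infty$, then $\nabla u\to p\,\partial_t$ uniformly at that end. This follows from the $C^{1,\eta}$ estimates.
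\end{itemize}
If $-\Delta_nu=e^{u+\kappa t}+g$ with $g$ continuous, set
$$\Phi_u(t)=\int_{S_t}|\nabla u|^{n-2}u_t,\qquad P_u(t)=\int_{S_t}\Big[e^{u+\kappa t}+|\nabla u|^{n-2}u_t(u_t+\kappa)-\frac{|\nabla u|^n}{n}\Big].$$
Pohozaev identities hold for $C^1$ solutions \cite{DMS}, and we have
\begin{equation}\label{poho}
\Phi_u'=-\int_{S_t}(e^{u+\kappa t}+g),\qquad P_u'=-\int_{S_t}g\,(u_t+\kappa).
\end{equation}
Write $\gamma=n\omega_nA(a)$. By \cite[Theorem 1.1]{Esp2}, problem \eqref{P} is equivalent to
\begin{equation}\label{cyl}
-\Delta_nu=e^{u+\kappa t}\ \hbox{ in }\Cy,
\end{equation}
\begin{equation}\label{ends}
\nabla u\to a\,\partial_t\ \hbox{ as }t\to-\infty,\qquad\nabla u\to-b\,\partial_t\ \hbox{ as }t\to+\infty,
\end{equation}
with $-b<-\kappa<a$. By \eqref{poho},
\begin{equation}\label{hab}
P_u\equiv h(a)=h(-b),\qquad h(p)=\frac{n-1}n|p|^n+\kappa A(p).
\end{equation}
Since $h'(p)=(n-1)|p|^{n-2}(p+\kappa)$, the only roots of $h=h(a)$ are $a$ and $-b$, and $b$ is an increasing function of $a$. We always denote by $b$ this number, and by $m=A(a)+b^{n-1}$ the mass on $\Cy$. Then \eqref{hab} reads $\kappa m=\frac{n-1}n(b^n-|a|^n)$, which is \eqref{quant}. A bubble has mass $\beta^{n-1}$ on $\Cy$.

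\medskip\noindent If $U(t)$ is a radial solution, \eqref{hab} shows that $F=A(U')$ solves
$$F'=\frac{n-1}n|F|^{\frac n{n-1}}+\kappa F-h(a).$$
This autonomous equation has a $C^1$ right-hand side, and up to translations exactly one solution decreasing from $A(a)$ to $-b^{n-1}$. Conversely, $U=\log(-F')-\kappa t$ then solves \eqref{cyl}--\eqref{ends}. So for each $a>-\kappa$ there is a unique radial solution up to dilations. We normalize it by $U'(0)=-\kappa$ and set
\begin{equation}\label{f}
f=e^{U+\kappa t}=h(a)-h(U').
\end{equation}
The function $f$ decays exponentially at both ends.

\begin{pro}\label{comp}
Let $\kappa_j\to n$ and $0\leq a_j\to a$. Let $g_j(t)\geq0$ be continuous with $\sum_{l\in\mathbb{Z}}\max_{[l,l+1]}g_j\to0$. Assume that $-\Delta_nu_j=e^{u_j+\kappa_jt}+g_j$ in $\Cy$, that \eqref{ends} holds with $a_j,b_j$, and that $\Phi_{u_j}(0)=-n^{n-1}$. Then $\nabla u_j$ is bounded in $L^1$ uniformly on slabs. Along a subsequence,
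\begin{equation}\label{neck}
\lim_{T\to\infty}\limsup_{j\to\infty}\Big[\sup_{t<-T}|\nabla u_j-a\,\partial_t|+\sup_{t>T}|\nabla u_j+b\,\partial_t|\Big]=0
\end{equation}
and one of the following holds:
\begin{itemize}
\item[(i)] $u_j$ converges in $C^1_{loc}(\Cy)$ to a solution of \eqref{cyl}--\eqref{ends} with $\kappa=n$;
\item[(ii)] $e^{u_j+\kappa_jt}\rightharpoonup\beta^{n-1}\sum_{\xi\in Z}\delta_\xi$ for a finite set $Z$ with $m=\beta^{n-1}\#Z$, and for some $d_j\to-\infty$ the functions $u_j-d_j$ converge in $C^1_{loc}(\Cy\setminus Z)$ to an $n$-harmonic function $u_\infty$. It satisfies \eqref{ends}, and $|x-\xi|Du_\infty+\beta\frac{x-\xi}{|x-\xi|}\to0$ as $x\to\xi\in Z$.
\end{itemize}
\end{pro}
\begin{proof}
Testing with $\min\{(u_j-s)_+,1\}$ gives
\begin{equation}\label{level}
\int_{\{s<u_j<s+1\}}|\nabla u_j|^n\leq C\qquad\hbox{for all }s\in\R.
\end{equation}
If $d$ is a median of $u_j$ on a slab, it follows that $(1+(u_j-d)_\pm)^{1-\frac2n}$ is bounded in $W^{1,n}$ there. By the Sobolev and H\"older inequalities, $u_j-d$ is bounded in $L^r\cap W^{1,q}$ for all $r<\infty$ and $q<n$, uniformly on slabs.

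There is $\epsilon_0>0$ such that, if $e^{u_j+\kappa_jt}$ has mass less than $\epsilon_0$ in a ball, then $u_j$ is locally bounded from above in it. Indeed, the $n$-harmonic replacement $H_j\leq u_j$ is locally bounded from above, $e^{2(u_j-H_j)}$ is bounded in $L^1$ by \cite{AgPe}, and \cite{Ser} applies; compare \cite[Proposition 2.1]{Esp2}. Let $Z$ be the finite set of atoms of mass at least $\epsilon_0$ of a weak limit of $e^{u_j+\kappa_jt}$. Let $d_j$ be the mean of $u_j$ on a fixed slab, so that $d_j\leq C$ by Jensen's inequality. Along a subsequence $e^{d_j}\to c\geq0$ and $u_j-d_j\to u_\infty$ in $C^1_{loc}(\Cy\setminus Z)$, where $-\Delta_nu_\infty=ce^{u_\infty+nt}\in L^1$.

Fact (S) applies to $u_\infty$ at both ends, and also at each $\xi\in Z$ in logarithmic polar coordinates centered at $\xi$. When $c=0$ the required gradient bound follows from the conformally invariant estimate \eqref{level}. Hence $|x-\xi|Du_\infty+p\frac{x-\xi}{|x-\xi|}\to0$ at $\xi$, where $p>0$ and $p^{n-1}$ is the mass of the atom. With $V_j=|x|^{\kappa_j-n}$ and $B=B_r(\xi)$, the Euclidean Pohozaev identity reads
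$$\int_B\big[(nV_j+(x-\xi)\cdot DV_j)e^{u_j}-|x|^{-n}g_j\,(x-\xi)\cdot Du_j\big]=r\int_{\partial B}\Big[V_je^{u_j}+|Du_j|^{n-2}(D_\nu u_j)^2-\frac{|Du_j|^n}n\Big].$$
Letting $j\to\infty$ and then $r\to0$ we get $np^{n-1}=\frac{n-1}np^n$, that is $p=\beta$. Since $\beta>n$, $e^{u_\infty}$ is not integrable near $\xi$. So $c=0$ if $Z\neq\emptyset$.

Let $p_\pm$ be the slopes of $u_\infty$ at $\pm\infty$. By \eqref{poho} and the bounds on slabs, $P_{u_j}\to h(a)$ uniformly. Thus $h(p_\pm)=h(a)$ and $p_\pm\in\{a,-b\}$. Since $\Phi_{u_j}$ decreases, $p_+\leq-n\leq p_-$. Therefore $p_-=a$, $p_+=-b$, and no mass escapes to the ends. This gives (ii) if $Z\ne\emptyset$. If $Z=\emptyset$ it gives $c>0$ and (i).

Finally, let $t_j\to\pm\infty$. The translates $u_j(\cdot+t_j)+\kappa_jt_j$ have vanishing mass on compact sets. By the above estimates they subconverge in $C^1_{loc}(\Cy)$, up to constants, to an $n$-harmonic function with bounded gradient and with flux $-b^{n-1}$ or $a^{n-1}$, respectively. Now (L) gives \eqref{neck}.
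\end{proof}

\section{Proof of Theorem \ref{thm1}}
\noindent By Section 2 we only need to prove radial symmetry. We begin with negative sources.
\begin{pro}\label{neg}
If $\gamma<0$, every solution of \eqref{D} is radial.
\end{pro}
\begin{proof}
Here $u\to+\infty$ at $0$ and $u\to-\infty$ at infinity. In Euclidean measure let $V(s)=|\{u>s\}|$ and $M(s)=|\gamma|+\int_{\{u>s\}}e^u$. Testing with truncations gives $\int_{\{s<u<s'\}}|Du|^n=\int_s^{s'}M$. By the coarea formula and the H\"older and isoperimetric inequalities,
\begin{equation}\label{iso}
M(-V')^{n-1}\geq n^n\omega_nV^{n-1}\quad\hbox{a.e.}
\end{equation}
Thus $-(M^{\frac n{n-1}})'\geq(c_n\omega_n)^{\frac1{n-1}}e^sV$ a.e. Integrating over $\R$ gives the inequality $\geq$ in \eqref{quant}. Since equality holds there, $M$ and $V$ are locally absolutely continuous and \eqref{iso} is an equality a.e. So each truncation $\min\{(u-s)_+,s'-s\}$ has the same $n$-energy as its Schwarz symmetrization, whose gradient is a.e. non-zero between the extreme levels. By the theorem of Brothers and Ziemer \cite{BrZi}, the truncation is radial about some point. Letting $s\to-\infty$ and $s'\to+\infty$, we see that $u$ is radial about $0$.
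\end{proof}

\noindent Given $\be\in\Sp$, let $Y=\theta\cdot\be$ and let $u^R$ be the reflection of $u$ across $\be^\perp$.
\begin{pro}\label{sign}
Let $u$ solve \eqref{P} with $\alpha,\gamma\geq0$ and $\alpha+\gamma>0$. If $u\geq u^R$ in $\{Y>0\}$, then $u\equiv u^R$.
\end{pro}
\begin{proof}
Apply the Pohozaev identity for translations in $\{|x|>r\}$. There is no contribution from infinity, so
\begin{equation}\label{force}
\int_{\partial B_r(0)}\Big[|Du|^{n-2}D_\nu u\,D_\be u+\Big(|x|^{n\alpha}e^u-\frac{|Du|^n}n\Big)Y\Big]=-n\alpha\int_{\{|x|>r\}}|x|^{n\alpha-1}e^u\,Y\leq0 .
\end{equation}
If $\gamma=0$, then $u$ is $C^1$ at $0$ and $\alpha>0$, and the claim follows as $r\to0$.

Let $\gamma>0$ and $z=u-at$. As $t\to-\infty$, $z$ is bounded, $\nabla z\to0$ and $e^{u+\kappa t}=O(e^{nt})$. The field
$$V=a^{2-n}\big(A(\nabla u)-A(a\,\partial_t)\big)=((n-1)z_t,\nabla_\theta z)+O(|\nabla z|^2)$$
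satisfies $\operatorname{div}V=O(e^{nt})$ and $\int_{S_t}V^t=O(e^{nt})$. Let $E(t)$ be the integral of $(n-1)z_t^2+|\nabla_\theta z|^2$ over $(-\infty,t)\times\Sp$. Multiply by $z$, integrate, and use $(n-1)\int_{S_t}(z-\bar z)^2\leq\int_{S_t}|\nabla_\theta z|^2$. We find that $E$ is finite and
$$(1+o(1))E=\int_{S_t}(z-\bar z)V^t+O(e^{nt})\leq\Big(\frac12+o(1)\Big)E'+O(e^{nt}).$$
Hence $E'\geq\frac32E-Ce^{nt}$ for $t\ll0$, and so $E=O(e^{3t/2})$. On $\Cy$, inequality \eqref{force} becomes
$$\int_{S_t}\Big[|\nabla u|^{n-2}u_t\,(u_tY+\nabla_\theta u\cdot\nabla_\theta Y)+\Big(e^{u+\kappa t}-\frac{|\nabla u|^n}n\Big)Y\Big]\leq0.$$
With $y(t)=\int_{S_t}zY$, the left side is $(n-1)a^{n-1}(y'+y)+O(E'+e^{nt})$. Since $y$ is bounded, integrating $(e^ty)'$ gives, for $w=u-u^R$,
\begin{equation}\label{up}
\int_{S_t\cap\{Y>0\}}wY=y(t)\leq C(E(t)+e^{nt})\leq Ce^{3t/2}.
\end{equation}
For $t\ll0$ the equation is uniformly elliptic, and $\nabla^2u\to0$ by Schauder estimates. So in $\{Y>0\}$ we have $\mathcal{L}w\leq0$, where $\mathcal{L}$ has no zero-order term and its coefficients tend to those of $\mathcal{L}_0=(n-1)\partial_t^2+\Delta_\theta$ as $t\to-\infty$. The function $\psi=e^{5t/4}(Y+\frac18Y^2)$ satisfies $\mathcal{L}_0\psi\geq\frac14e^{5t/4}$ in $\{Y>0\}$, so $\mathcal{L}\psi>0$ there for $t\ll0$. If $w>0$ in that region, Hopf's lemma and the maximum principle give $w\geq c\psi$, against \eqref{up}. By the strong maximum principle, $w\equiv0$ near the origin.

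If $\alpha>0$, the left side of \eqref{force} now vanishes for small $r$, and $w\equiv0$ follows. If $\alpha=0$, we use the strong comparison principle of Damascelli and Sciunzi \cite{DaSc}: two ordered $C^1$ solutions of $-\Delta_nu=e^u$ in a connected open set coincide if they touch.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm1})]
By Proposition \ref{neg} it remains to exclude non-radial solutions $u_j$ with $\alpha_j,\gamma_j\geq0$ and $0<\alpha_j+\gamma_j\to0$. After a dilation, Proposition \ref{comp} applies with $a=0$, $b=\beta$ and $m=\beta^{n-1}$. In case (i) the limit $u_\infty$ is a bubble centered at some $\xi\in\R^n$, by \cite{Esp1}. In case (ii), $Z=\{\xi\}$ with $\xi\neq0$, the singularity at $0$ is removable, and $u_\infty=-\beta\log|x-\xi|+c$ by (L).

Choose $\be$ with $\xi=|\xi|\be$. The reflections in an open set of directions generate $O(n)$. So, after rotations tending to the identity, $u_j\not\equiv u_j^R$. By Proposition \ref{sign}, applied to $\pm\be$, neither of the bounded functions $(u_j-u_j^R)_+\mathbf{1}_{\{\pm Y>0\}}$ is zero. Let $f_j=e^{u_j+\kappa_jt}$ and let $\phi_j^\pm$ be their positive multiples with $\int f_j(\phi_j^\pm)^2=1$. Test the difference of the equations for $u_j$ and $u_j^R$ with $\phi_j=\phi_j^\pm$. The boundary terms vanish by \eqref{ends}, and $e^s-e^{s'}\leq e^s(s-s')$ gives
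\begin{equation}\label{en}
c\int|\nabla u_j|^{n-2}|\nabla\phi_j|^2\leq\int\langle B_j\nabla\phi_j,\nabla\phi_j\rangle\leq1,\qquad B_j=\int_0^1A'\big(s\nabla u_j+(1-s)\nabla u_j^R\big)ds .
\end{equation}
Since $\phi_j$ vanishes on a hemisphere of each $S_t$, we also have
\begin{equation}\label{hemi}
\int_{S_t}\phi_j^2\leq\int_{S_t}|\nabla\phi_j|^2.
\end{equation}

\smallskip\noindent\emph{Step 1. We claim that}
\begin{equation}\label{tight}
\lim_{T\to\infty}\limsup_{j\to\infty}\int_{\{|t|>T\}}f_j\phi_j^2=0 .
\end{equation}
For $t>T$ this follows from \eqref{en} and \eqref{hemi}, because by \eqref{neck} $f_j$ is uniformly small and $|\nabla u_j|\geq\beta/2$ there.

At the other end, \eqref{neck} gives $R>0$ such that $|Du_j|\leq\frac1{2|x|}$ and $e^{u_j}\leq C|x|^{-1/2}$ in $B_{2R}(0)$ for large $j$. Let $\pi_j$ be the total variation of the measure $\Delta_nu_j$. The estimate of Kuusi and Mingione \cite{KuMi} states that
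$$|Du_j(x)|^{n-1}\leq C\int_0^R\frac{\pi_j(B_r(x))}{r^n}\,dr+C\Big(R^{-n}\int_{B_R(x)}|Du_j|\Big)^{n-1}.$$
It applies because $u_j$ is a limit of solutions with mollified data \cite[Section 2]{Esp2}. For $|x|<R$ the right side is at most $C(1+\gamma_j|x|^{1-n})$. So for $t<\log R$,
\begin{equation}\label{grad}
|\nabla u_j|\leq C(a_j+e^t),\qquad f_j\leq Ce^{(n-\frac12)t}.
\end{equation}
Assume $a_j>0$ and put $t_j=2\log a_j$. In $\{t<\log a_j\}$ the function $u_j/a_j$ has bounded gradient, its $n$-Laplacian tends to $0$, and its flux tends to $1$. By compactness and (L), $\nabla u_j/a_j\to\partial_t$ uniformly in $\{t\leq t_j+1\}$. Since $f_j=o(a_j^{n-2})$ there, this region contributes $o(1)$ to \eqref{tight}.

The oscillation $\delta$ of $u_j$ on $\Omega=\{t_j<t<1-T\}$ is at most $C(a_j|\log a_j|+e^{-T})$, by \eqref{grad}. Let $v=u_j-\inf_\Omega u_j+\delta\in[\delta,2\delta]$. If $\psi$ vanishes on $\partial\Omega$, testing the equation with $\psi^2/v$ gives
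$$\frac1{2\delta}\int_\Omega f_j\psi^2\leq\int_\Omega|\nabla u_j|^{n-2}\Big(2\frac\psi v\nabla u_j\cdot\nabla\psi-\frac{\psi^2}{v^2}|\nabla u_j|^2\Big)\leq\int_\Omega|\nabla u_j|^{n-2}|\nabla\psi|^2.$$
Take $\psi=\chi(t)\phi_j$, where the cut-off $\chi$ equals $1$ outside the two end slabs of $\Omega$. On each of these slabs $\max|\nabla u_j|\leq C\min|\nabla u_j|$ for large $j$, with $C$ independent of large $T$. On the left slab this was just shown, and on the right one it follows from the explicit form of $u_\infty$. By \eqref{en} and \eqref{hemi} we get $\int_\Omega f_j\chi^2\phi_j^2\leq C\delta$, which proves \eqref{tight}. If $a_j=0$, the same argument works with $t_j=-\infty$ and no cut-off on the left.

\smallskip\noindent\emph{Step 2. The case $\xi\neq0$.} In $\{Y\leq0\}\subset\Cy$ the limit $u_\infty$ is smooth and has no critical points. By \eqref{en} and \eqref{hemi}, $\phi_j^-$ is bounded in $H^1_{loc}$. Since $u_\infty<u_\infty^R$ in $\{Y<0\}$, we have $\phi_j^-\to0$ a.e., hence in $L^2_{loc}$. As $f_j$ is locally bounded in $\{Y\leq0\}$, \eqref{tight} contradicts the normalization.

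\smallskip\noindent\emph{Step 3. The case $\xi=0$.} Now $u_\infty=U$ is a radial bubble and $U'<0$. Along a subsequence $\phi_j^\pm\to\phi^\pm$ weakly in $H^1_{loc}$ and a.e. By \eqref{en} and \eqref{tight}, each $\phi=\phi^\pm$ satisfies
$$\int\langle A'(\nabla U)\nabla\phi,\nabla\phi\rangle\leq1=\int f\phi^2.$$
The function $\zeta=|D_\be U|$ is a positive solution of the linearized equation in each half-cylinder. For compactly supported $\psi\in H^1_0$ of a half-cylinder, Picone's identity gives
$$\int\zeta^2\Big\langle A'(\nabla U)\nabla\frac\psi\zeta,\nabla\frac\psi\zeta\Big\rangle\leq\int\langle A'(\nabla U)\nabla\psi,\nabla\psi\rangle-\int f\psi^2 .$$
Since $\int|U'|^{n-2}\phi^2<\infty$ by \eqref{hemi}, cutting off in $t$ extends this to $\psi=\phi$. So $\phi^\pm$ is a positive multiple of $\zeta$ in $\{\pm Y>0\}$. This is impossible, because $\phi_j^+\,(\phi_j^-)^R\equiv0$.
\end{proof}

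\section{Non-radial solutions for \eqref{D}}
\noindent In this section $\kappa=n$ and $a>0$. Let $X$ be the reflexive space of $O(n-1)\times O(1)$-invariant functions $z$ on $\Cy$ with
$$\|z\|=\|\nabla z\|_2+\|\nabla z\|_n<\infty,\qquad\int fz=0 .$$
They are functions of $t$ and of the angle $\varphi\in[0,\frac\pi2]$ with the $x_n$-axis. Set
\begin{equation}\label{W}
W(p,q)=\frac{|p+q|^n-|p|^n}n-A(p)\cdot q\ \asymp\ |p|^{n-2}|q|^2+|q|^n,\qquad\cA(z)=\int W(\nabla U,\nabla z).
\end{equation}
Outside a bounded interval $|U'|$ is bounded away from $0$. Hence $\cA$ is $C^1$, strictly convex and coercive on $X$, and $\cA(z)\to0$ if and only if $z\to0$. Also, $(\cA'(z_j)-\cA'(z))(z_j-z)\to0$ implies $z_j\to z$.

We have $|\bar z(t)|\leq C(1+|t|)^{1-\frac1n}\|\nabla z\|_n$. Combine this with the Sobolev and Trudinger inequalities on slabs and the decay of $f$. For each $r<\infty$ we find that $\|z\|_{L^r(f)}\leq C\|\nabla z\|_n$, that $X\subset L^r(f)$ compactly, and that $\int fe^{r|z|}$ is bounded on bounded sets. So $z\mapsto fe^z$ is completely continuous from $X$ into $L^1$ and into $X^*$. By averaging over the group, Euler--Lagrange equations in $X$ hold also for non-invariant test functions.

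The second variation at $U$ along spherical harmonics of degree two is
$$q(\psi)=\int_\R\Big[|U'|^{n-2}\big((n-1)\psi'^2+2n\psi^2\big)-f\psi^2\Big]dt,\qquad\mu(a)=\inf\Big\{q(\psi):\int_\R f\psi^2=1\Big\}.$$
The weight $|U'|^{n-2}$ vanishes only at the maximum point $t_0$ of $U$, like $|t-t_0|^{\frac{n-2}{n-1}}$, so its inverse is locally integrable. Therefore the infimum is attained among locally absolutely continuous functions of finite energy, and $C_0^\infty(\R)$ is dense in that class.

\begin{pro}\label{spec}
We have $\mu(a)<0$ for large $a$, and the zeros of $\mu$ do not accumulate in $(0,+\infty)$.
\end{pro}
\begin{proof}
Let $a\to\infty$, so that $b/a\to1$. The interval $\{|U'|<a/2\}$ has mass $2(a/2)^{n-1}$, and $f\geq ca^n$ on it by \eqref{f}. So its length tends to $0$. A fixed cut-off centered at $t_0$ gives $q\leq Cb^{n-2}-2(a/2)^{n-1}<0$.

In the variable $p=U'\in(-b,a)$, the Euler--Lagrange equation of $q$ is
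$$(f\psi_p)_p=(n-1)\Big(\frac{2n|p|^{2n-4}}f-|p|^{n-2}\Big)\psi,\qquad f=h(a)-h(p).$$
Its coefficients are analytic in $(p,a)$ on each side of $p=0$, up to $p=0$. The endpoints $p=a,-b$ are regular singular points, with exponents $\pm\sqrt{2n/(n-1)}\,|p+n|^{-1}$. Let $\psi_1,\psi_2$ be the Frobenius solutions at the two endpoints with positive exponent and leading coefficient $1$. They depend analytically on $a$, and so does their Wronskian at $p=0$.

If $\mu(a)=0$, a positive minimizer is a multiple of both. If such values of $a$ accumulate, then $\psi_1$ and $\psi_2$ are proportional for every $a>0$. The zeros of $\psi_1$ are then simple and stay away from both endpoints, locally uniformly in $a$. So the set of $a$ for which $\psi_1>0$ is non-empty, open and closed. A positive solution implies $q\geq0$ by Picone's identity, and this is false for large $a$.
\end{proof}

\begin{pro}\label{unst}
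If $\mu(a)<0$, there is a non-radial $O(n-1)\times O(1)$-invariant solution of \eqref{D}.
\end{pro}
\begin{proof}
Let $X_+\subset X$ be the closed convex cone of functions that are non-decreasing in $\varphi$. Let $\Cy_\pm=\{\pm t>0\}$ and $m_\pm=\int_{\Cy_\pm}f$, so that $m_+=b^{n-1}-n^{n-1}$ and $m_-=a^{n-1}+n^{n-1}$. We minimize over $X_+$
$$I(z)=\cA(z)-\sum_\pm m_\pm\log\Big(\frac1{m_\pm}\int_{\Cy_\pm}fe^z\Big).$$
Take a compactly supported Lipschitz $\psi\geq0$ with $q(\psi)<0$, and let $Y_2=\frac1n-\cos^2\varphi$. Then $I(s\psi Y_2)=\frac{s^2}2q(\psi)\int_{S_0}Y_2^2+o(s^2)$ as $s\to0^+$, so $\inf_{X_+}I<0$.

\smallskip\noindent\emph{Step 1. Coercivity.} Near $\varphi=\frac\pi2$, Morrey's inequality in two variables applies because $n>2$. For $z\in X_+$ it gives
\begin{equation}\label{mor}
z(t,\varphi)\leq z(t,\tfrac\pi2)\leq\bar z(t)+C\|\nabla z\|_n .
\end{equation}
The convex function $p\mapsto W(-b,p+b)$ is positive at $p=-n$, has derivative $m_+$ there, and grows like $|p|^n$. So it exceeds $m_+(p+n)$ by at least $c(1+|p|^n)$. Hence there is $\delta>0$ such that
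$$m_+(p+n+\delta)\leq(1-\delta)\,W(U'(t),p-U'(t))\qquad\hbox{for all $p\in\R$ and all large }t .$$
Take $p=U'+\bar z'$, integrate, and use Jensen's inequality. For $t\geq0$ we get
$$m_+\big(U+\bar z+(n+\delta)t\big)\leq(1-\delta)\int_{\Cy_+}W(\nabla U,\nabla z)+C(1+\|\nabla z\|_n).$$
By \eqref{mor}, the same bound holds for $m_+\log\int_{\Cy_+}fe^z$. On $\Cy_-$ we argue in the same way with $W(a,p-a)$, whose derivative at $-n$ is $-m_-$. Thus $I\geq\delta\cA-C(1+\cA^{1/n})$ on $X_+$, and $I$ has a minimizer $z\in X_+$.

\smallskip\noindent\emph{Step 2. Invariance of the cone.} Let $\rho=m_\pm fe^z/\int_{\Cy_\pm}fe^z$ on $\Cy_\pm$. It is non-decreasing in $\varphi$, and by \eqref{mor} it is bounded and decays exponentially. Let $y$ be the unique minimizer in $X$ of $\cA(y)-\int\rho y$. Then $v=U+y$ solves $-\Delta_nv=\rho$, and it satisfies \eqref{ends} by (E). We claim that $y\in X_+$.

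The oscillation of $v$ on $S_t$ tends to $0$ as $|t|\to\infty$. By comparison, $v$ is therefore the limit as $T\to\infty$ of the solutions of the same equation in $\{|t|<T\}$ with constant boundary values $\bar v(\pm T)$. Each of these is a $W^{1,n}$-limit of solutions of regularized problems, in which $A$ is replaced by $A_\epsilon(p)=(\epsilon+|p|^2)^{\frac{n-2}2}p$ and $\rho$ by a mollification $\tilde\rho$ in the variables $(t,\sin^2\varphi)$. Such a solution $\tilde v$ is smooth up to the boundary, by \cite{Lie} and Schauder theory. The function $w=\tilde v_\varphi$ vanishes on the boundary of the rectangle $(-T,T)\times(0,\frac\pi2)$, and inside it
$$-\operatorname{div}_{t,\varphi}\big(A_\epsilon'(\nabla\tilde v)\nabla w\big)-(n-2)\cot\varphi\,\big(A'_\epsilon(\nabla\tilde v)\nabla w\big)^\varphi+\frac{n-2}{\sin^2\varphi}(\epsilon+|\nabla\tilde v|^2)^{\frac{n-2}2}w=\tilde\rho_\varphi\geq0 .$$
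So $w$ has no negative minimum, and the claim follows.

\smallskip\noindent\emph{Step 3. Conclusion.} The logarithmic terms in $I$ are convex, so
$$0\leq I(y)-I(z)\leq\Big(\cA(y)-\int\rho y\Big)-\Big(\cA(z)-\int\rho z\Big).$$
Hence $y=z$, and $-\Delta_nv=c_\pm e^{v+nt}$ on $\Cy_\pm$ for some $c_\pm>0$. By \eqref{poho}, $P_{v+\log c_-}=h(a)$ for $t<0$ and $P_{v+\log c_+}=h(-b)$ for $t>0$. These numbers are equal and $v\in C^1(\Cy)$, so $c_+=c_-$. Thus $v+\log c_+$ solves \eqref{cyl}--\eqref{ends}. Its flux at $t=0$ is $a^{n-1}-m_-=-n^{n-1}$. If it were radial it would equal $U$, and $z=0$ would contradict $I(z)<0$.
\end{proof}

\noindent For the stable case we introduce
$$\cB(z)=m\log\Big(\frac1m\int fe^z\Big),\qquad\cQ(\phi)=\int\langle A'(\nabla U)\nabla\phi,\nabla\phi\rangle .$$
By Jensen's inequality $\cB\geq0$ on $X$.
\begin{pro}\label{local}
Let $\mu(a)>0$ and $0\neq z_j\to0$ in $X$. Along a subsequence, $\phi_j=z_j/\sqrt{\cA(z_j)}$ converges in $L^2(f)$ to some $\phi$, and
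\begin{equation}\label{l1}
\cQ(\phi)\leq\min\Big\{2,\ \liminf_j\frac{\cA'(z_j)z_j}{\cA(z_j)}\Big\},\qquad\limsup_j\frac{\max\{2\cB(z_j),\,\cB'(z_j)z_j\}}{\cA(z_j)}\leq\int f\phi^2 .
\end{equation}
Moreover $\int f\phi^2\leq\cQ(\phi)$, with equality only if $\phi$ is a multiple of $U'+n$.
\end{pro}
\begin{proof}
By \eqref{W}, $\cQ(\phi_j)$ is bounded. Since $|U'|^{2-n}\in L^r_{loc}$ for some $r>1$ and $\int f\phi_j=0$, the sequence $\phi_j$ is bounded in $W^{1,\tilde r}_{loc}$ for some $\tilde r>1$, and $\int_{S_t}\phi_j^2\leq C(1+|t|)$. With Rellich's theorem away from $t_0$, this gives compactness in $L^2(f)$.

We may assume that $\nabla z_j\to0$ a.e. Write $W(p,q)$ and $(A(p+q)-A(p))\cdot q$ as the integrals over $s\in(0,1)$ of $\langle A'(p+sq)q,q\rangle$ with weights $1-s$ and $1$. Egorov's theorem and weak lower semicontinuity then give the first inequality in \eqref{l1}. Next,
\begin{equation}\label{Bb}
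2\cB(z)\leq2\int f(e^z-1-z),\qquad0\leq\cB'(z)z\leq\int f(e^z-1)z .
\end{equation}
For any $\epsilon>0$, both right sides are at most $(1+\epsilon)\int fz^2+C_\epsilon\int f|z|^{n+1}e^{|z|}$. For $z=z_j$ the last integral is $O(\|\nabla z_j\|_n^{n+1})=o(\cA(z_j))$. This gives the second inequality in \eqref{l1}.

Expand $\phi$ in spherical harmonics. It is even in $\theta$, so degree one is absent. On degrees at least two, $\cQ(\phi)-\int f\phi^2$ is positive definite because $\mu(a)>0$. Write the radial part as $\psi(p)$ with $p=U'$. The measure $f\,dt$ becomes $d\pi=(n-1)|p|^{n-2}dp$, and
$$\int\psi\,d\pi=0,\qquad f=\int_p^a(r+n)\,d\pi(r)=\frac1m\iint_{r<p<r'}(r'-r)\,d\pi(r)\,d\pi(r').$$
As in the variance bound of Cacoullos \cite{Cac}, the Cauchy--Schwarz inequality gives
$$\int\psi^2d\pi=\frac1m\iint_{r<r'}(\psi(r')-\psi(r))^2\,d\pi\,d\pi\leq\int_{-b}^af\psi_p^2\,dp=\cQ(\psi).$$
Equality forces $\psi$ to be affine, hence a multiple of $p+n$.
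\end{proof}

\begin{pro}\label{stab}
Assume $\mu(a)>0$, $m>2\beta^{n-1}$ and $m\notin2\beta^{n-1}\mathbb{N}$. Then there is a non-radial $O(n-1)\times O(1)$-invariant solution of \eqref{D}.
\end{pro}
\begin{proof}
Consider $J_\lambda=\cA-\lambda\cB$ for $\lambda<1$. Proposition \ref{local} gives $\limsup_{z\to0}\cB(z)/\cA(z)\leq1$. So $J_\lambda$ has a positive infimum on a small sphere around $0$, of radius depending on $\lambda$. Let $d$ be the distance from the two poles of $S_0$, and let $z_L\in X$ be equal to $\beta\min\{L,\log_+\frac1d\}$ up to a constant. Since $\beta-n=\beta/n$,
$$J_\lambda(z_L)\leq\frac\beta n\,(2\beta^{n-1}-\lambda m)L+C .$$
So for a fixed large $L$ we have $J_\lambda(z_L)<0$ for all $\lambda$ close to $1$.

Thus $J_\lambda$ has a mountain pass geometry with fixed endpoints, $\cA$ is coercive and $\cB\geq0$. Under these conditions Struwe's monotonicity trick, in the form of \cite[Theorem 1.1]{Jea}, gives for a.e. $\lambda$ a bounded Palais--Smale sequence at the mountain pass level. It has a convergent subsequence by the properties of $\cA'$ and $fe^z$ stated above. We obtain $\lambda_j\uparrow1$ and critical points $z_j\neq0$ of $J_{\lambda_j}$. For suitable constants $k_j$, the function $u_j=U+z_j+k_j$ solves
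$$-\Delta_nu_j=e^{u_j+nt}+(1-\lambda_j)f,$$
and it satisfies \eqref{ends} by (E). Since $h(a)=h(-b)$, \eqref{poho} gives
\begin{equation}\label{pin}
\int f\,(\partial_tu_j+n)=0,\qquad\hbox{that is}\qquad\int f\,(U'+n)z_j=0,
\end{equation}
where we used $f'=(U'+n)f$.

Choose $\tau_j$ with $\Phi_{u_j}(\tau_j)=-n^{n-1}$ and apply Proposition \ref{comp} to $u_j(\cdot+\tau_j)+n\tau_j$. In case (ii), $Z$ would be invariant under $\theta\mapsto-\theta$, so $\#Z$ would be even; this is excluded by assumption. If $\tau_j\to\pm\infty$, by \eqref{neck} and the bounds on slabs the first integral in \eqref{pin} would tend to $m(a+n)$ or $m(n-b)$, which are not zero. So $\tau_j$ is bounded and a subsequence of $u_j$ converges to an invariant solution $u$ of \eqref{cyl}--\eqref{ends}.

Suppose that $u$ is radial, say $u=U(\cdot+\tau)+n\tau$. Then \eqref{pin} gives $\int f\,(U'(\cdot+\tau)-U')=0$, and $\tau=0$ because $U'$ is strictly decreasing. By \eqref{neck}, $\nabla z_j\to0$ uniformly on $\Cy$, so $|z_j|\leq o(1)(1+|t|)$. By convexity and \eqref{Bb},
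$$\cA(z_j)\leq\cA'(z_j)z_j=\lambda_j\cB'(z_j)z_j\to0 .$$
Hence Proposition \ref{local} applies, and the same relation gives $\max\{1,\cQ(\phi)\}\leq\int f\phi^2$. So $\phi$ is a non-zero multiple of $U'+n$, against \eqref{pin}.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm2})]
The condition $\gamma>\gamma_*$ means $m>2\beta^{n-1}$. By Proposition \ref{spec}, only finitely many such $\gamma$ satisfy $\mu(a)=0$, or $\mu(a)>0$ and $m\in2\beta^{n-1}\mathbb{N}$. All the others are covered by Propositions \ref{unst} and \ref{stab}.
\end{proof}

\section{Multiplicity results}
\noindent Let $\alpha_j,\gamma_j$ be as in Theorem \ref{thm3}. Then $b_j>\max\{a_j,\kappa_j\}\to\infty$. Set
$$\epsilon_j=\frac1{b_j},\qquad s_j=\epsilon_ja_j,\qquad M_j=1+s_j^{n-1},\qquad K_j=\epsilon_j\kappa_j=\frac{n-1}n\,\frac{1-s_j^n}{M_j}.$$
Weak convergence of probability measures is metrizable, so it suffices to construct $u_j$ along a subsequence of any given sequence. We may therefore assume $(s_j,M_j,K_j)\to(s,M,K)$. Note that $s\in[0,1]$, $s+K>0$ and $K<1$.

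For $n\geq4$ let $H$ be the group of maps
$$(z_1,z_2,y)\mapsto(\omega z_1,\omega\zeta z_2,y),\qquad|\omega|=1,\quad\zeta^k=1,$$
and let $\sigma(z_1,z_2,y)=(z_2,z_1,-y)$ and $\theta_0=(1,1,0)/\sqrt2$. For $n=3$ let $H$ be the rotations about the polar axis, $\sigma$ the equatorial reflection, and $\theta_0\in L_1$. In both cases $L_k=H\theta_0$ and $H$ acts freely near $L_k$. The involution $\sigma$ normalizes $H$, fixes $\theta_0$, and is minus the identity on the normal space of $L_k$ in $\Sp$ at $\theta_0$. Let $G=H\cup\sigma H$.

Let $N_r$ be the closed $r$-neighborhood of $L_k$ in $\Sp$. For small $r_0$, an $H$-invariant function $w$ on $[-2,2]\times N_{r_0}$ depends locally on $n-1$ variables. Morrey's inequality gives there
\begin{equation}\label{morrey}
|w(x)-w(x')|\leq C\,\mathrm{dist}(x,x')^{\frac1n}\|\nabla w\|_n,\qquad|w(x)-\bar w(0)|\leq C\|\nabla w\|_n .
\end{equation}
With $\ell_s(t)=\min\{st,-t\}$ and $W$ as in \eqref{W}, define
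$$\cE_s(v)=\int W(\nabla\ell_s,\nabla v-\nabla\ell_s)+(1+s^{n-1})\bar v(0).$$
Expanding $W$ we find
\begin{equation}\label{ren}
\cE_s(v)=\lim_{T,T'\to\infty}\Big[\frac1n\int_{\{-T'<t<T\}}|\nabla v|^n+\bar v(T)+s^{n-1}\bar v(-T')+\frac{n-1}n(T+s^nT')\Big].
\end{equation}
So the first variation of $\cE_s$ is $-\Delta_nv$, and
\begin{equation}\label{transl}
\cE_s\big(v(\cdot-\tau)+c\big)=\cE_s(v)+M(K\tau+c).
\end{equation}
For $\theta\in N_{r_0}$ let $E_H(\theta)$ and $E_G(\theta)$ be the minima of $\cE_s(v)-Mv(0,\theta)$ among $H$-invariant and $G$-invariant functions. By \eqref{W}, \eqref{morrey} and strict convexity, the minimizers exist and are unique up to constants, and $\|\nabla(v-\ell_s)\|_n$ is bounded for them uniformly in $\theta$. For $\theta\in L_k$ uniqueness shows that the two problems have the same value $E_*$ and the same minimizer $v_*$. We normalize $v_*=0$ on $\Sigma=\{0\}\times L_k$.

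\begin{pro}\label{split}
We have $v_*+Kt<0$ in $\Cy\setminus\Sigma$. Moreover, there is $r\in(0,r_0)$ such that $E_G(\theta)>E_*$ for all $\theta\in N_r\setminus L_k$.
\end{pro}
\begin{proof}
Both $v_*$ and $-Kt$ are $n$-harmonic in the connected set $\Cy\setminus\Sigma$ and vanish on $\Sigma$. By (E), $v_*+Kt\to-\infty$ at both ends, so $v_*\leq-Kt$ by comparison. If $K=0$, the inequality is strict by Harnack's inequality. If $K>0$, the gradients do not vanish at a contact point, and the classical strong maximum principle applies.

Let $\eta=\mathrm{dist}(\theta,L_k)>0$ be small. By $H$-invariance we may assume that $\theta_0$ is the point of $L_k$ nearest to $\theta$. Let $v_1,v_2$ be the minimizers for $E_H(\theta)$ and $E_G(\theta)$, normalized to vanish on $\Gamma=\{0\}\times H\theta$.

Since the action is free near $L_k$, there is an $H$-equivariant diffeomorphism of $\Cy$ that maps $\Sigma$ to $\Gamma$, is the identity for $|t|\geq1$, and is $C\eta$-close to the identity in $C^1$. Composing $v_1$ with it and using \eqref{ren}, we get
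\begin{equation}\label{move}
E_*\leq E_H(\theta)+C\eta .
\end{equation}

By \eqref{ren}, $\min\{v_1,0\}$ is also a minimizer, so $v_1\leq0$. Moreover $-\Delta_nv_1$ is a measure of mass $M$ on $\Gamma$. The point $x'=(0,\sigma\theta)$ is at distance $2\eta$ from $(0,\theta)$, and this is also its distance from $\Gamma$. This is clear for $n=3$. For $n\geq4$ only the circle through $\theta$ matters, and in the coordinates $w_\pm=(z_1\pm z_2)/\sqrt2$ we have
$$|(\omega z_1,\omega z_2,y)-\sigma\theta|^2=|\omega-1|^2|w_+|^2+|\omega+1|^2|w_-|^2+4|y|^2\geq4|w_-|^2+4|y|^2=|\theta-\sigma\theta|^2 .$$
Let $\mathcal{T}=\{\mathrm{dist}(\cdot,\Gamma)=2\eta\}$. Its area is at most $C\eta^{n-2}$, and it is the $H$-orbit of a connected $(n-2)$-sphere of radius $2\eta$. Harnack's inequality for $-v_1$ and the interior gradient estimate give $|\nabla v_1|\leq C|v_1(x')|/\eta$ on $\mathcal{T}$. The flux through $\mathcal{T}$ is $M\geq1$, so
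$$|v_1(x')|\geq c\,\eta^{\frac1{n-1}} .$$
On the other hand $v_2(x')=0$ by $G$-invariance. Applying \eqref{morrey} to $v_2-v_1$ we get $\|\nabla(v_2-v_1)\|_n^n\geq c\,\eta^{\frac1{n-1}}$. By the Euler--Lagrange equation for $v_1$,
$$E_G(\theta)-E_H(\theta)=\int W(\nabla v_1,\nabla v_2-\nabla v_1)\geq c\,\eta^{\frac1{n-1}} .$$
Since $n\geq3$, this and \eqref{move} give the claim.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm3})]
\emph{Step 1. A penalized problem.} Let $\Lambda=[-1,1]\times N_r$. We minimize
$$\mathcal{F}_j(v,\rho)=\cE_{s_j}(v)+M_j\Big[-\int(v+K_jt)\rho+\epsilon_j\int\rho\log\rho+\frac12\Big(\int t\rho\Big)^2\Big]$$
among $G$-invariant $v$ with $\bar v(0)=0$ and $G$-invariant probability densities $\rho$ with $\rho\leq\epsilon_je^{-|t|}$ outside $\Lambda$. By \eqref{morrey} and this constraint, $|\int(v+K_jt)\rho|\leq C(1+\|\nabla(v-\ell_{s_j})\|_n)$ and $\int\rho\log\rho\geq-C$. Along a minimizing sequence, $v$ is therefore precompact in $C(\Lambda)\cap L^1(e^{-|t|})$ and $\rho$ is weakly precompact in $L^1$. So a minimizer $(v_j,\rho_j)$ exists.

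The functional is convex in each variable. Minimality in $v$ gives $-\Delta_nv_j=M_j\rho_j$, and by (E) $\nabla(v_j-\ell_{s_j})\to0$ at both ends. Minimality in $\rho$ gives a constant $d_j$ such that, with $K_j'=K_j-\int t\rho_j$ and $\Psi_j=v_j+K_j't$,
\begin{equation}\label{EL}
\rho_j=e^{(\Psi_j-d_j)/\epsilon_j}\ \hbox{ in }\Lambda,\qquad\rho_j=\min\big\{e^{(\Psi_j-d_j)/\epsilon_j},\,\epsilon_je^{-|t|}\big\}\ \hbox{ outside }\Lambda .
\end{equation}

\smallskip\noindent\emph{Step 2. The limit.} By the Poincar\'e inequality on distant slabs, $v_*-\ell_s$ can be approximated in energy by $G$-invariant functions $z$ that agree with it near $\Lambda$ and are constant near each end. Test $\mathcal{F}_j$ with $\ell_{s_j}+z$, up to a constant, and with the uniform density on a thin tube around $\Sigma$. This gives $\limsup_j\mathcal{F}_j(v_j,\rho_j)\leq E_*$.

Hence $\|\nabla(v_j-\ell_{s_j})\|_n$ is bounded. Along a subsequence $v_j\rightharpoonup v$ in $W^{1,n}_{loc}$, and $\rho_j$ converges weakly to a probability measure $\rho$ on $\Lambda$. The convergence of $v_j$ is locally uniform, by \eqref{morrey} near $\Lambda$ and by elliptic estimates elsewhere. By lower semicontinuity,
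$$\int_\Lambda\big[\cE_s(v)-M(v(\tau,\theta)+K\tau)\big]\,d\rho(\tau,\theta)+\frac M2\Big(\int t\,d\rho\Big)^2\leq E_* .$$
By \eqref{transl}, the integrand is at least $E_G(\theta)$. Proposition \ref{split} then shows that $\int t\,d\rho=0$ and that, for $\rho$-a.e. $(\tau,\theta)$, we have $\theta\in L_k$ and $v-v_*(\cdot-\tau)$ is constant. The maximum set of $v+Kt$ is then $\{\tau\}\times L_k$, so $\tau$ is unique, and hence $\tau=0$. Therefore $\rho$ is the uniform probability measure on $\Sigma$, $K_j'\to K$, and $\Psi_j\to v_*+Kt+d$ locally uniformly for some constant $d$.

\smallskip\noindent\emph{Step 3. Removing the penalization.} Since $\int_\Lambda\rho_j\leq1$, \eqref{EL} gives $\liminf_jd_j\geq d$. Let $t_j\to\pm\infty$. Up to constants, $v_j(\cdot+t_j)$ subconverges in $C^1_{loc}$ to an $n$-harmonic function on $\Cy$ with bounded gradient. Its flux is $-1$ or $s^{n-1}$, because $\rho_j$ has mass $O(\epsilon_j)$ outside $\Lambda$. By (L) its slope is $-1$ or $s$. Since $K-1<0<s+K$, there are $T,\delta>0$ such that $\mathrm{sign}(t)\,\partial_t\Psi_j\leq-\delta$ for $|t|\geq T$ and large $j$. Together with Proposition \ref{split}, and for a smaller $\delta$, this gives
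$$\Psi_j-d_j\leq-\delta(1+|t|)\qquad\hbox{outside }\Lambda .$$
So for large $j$ the first formula in \eqref{EL} holds on all of $\Cy$.

The function $u_j=(v_j-d_j)/\epsilon_j+\log(M_j\epsilon_j^{1-n})$ then solves \eqref{cyl} with $\kappa'_j=K'_j/\epsilon_j$ in place of $\kappa$, and it satisfies \eqref{ends} with $a_j,b_j$. By \eqref{poho},
$$\kappa_j'\,(a_j^{n-1}+b_j^{n-1})=\frac{n-1}n(b_j^n-a_j^n).$$
The number $\kappa_j$ satisfies the same relation, so $\kappa_j'=\kappa_j$. Thus $u_j$ solves \eqref{P}, and its normalized mass density is $\rho_j$. This proves the first assertion.

Finally, suppose that the solutions obtained for $k$ and $k'$ are equivalent along a subsequence. Both concentrate on the unit sphere, so the dilation factors tend to $1$. Then $L_k$ and $L_{k'}$ are congruent, and $k=k'$. Since $k$ is arbitrary for $n\geq4$, the number of inequivalent solutions tends to infinity.
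\end{proof}

\begin{thebibliography}{99}

\bibitem{AgPe} J.A. Aguilar Crespo, I. Peral Alonso, \emph{Blow-up behavior for solutions of $-\Delta_N u=V(x)e^u$ in bounded domains in $\R^N$}. Nonlinear Anal. {\bf 29} (1997), 365--384.

\bibitem{BNW} D. Bonheure, B. Noris, T. Weth, \emph{Increasing radial solutions for Neumann problems without growth restrictions}. Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 29} (2012), 573--588.

\bibitem{BrZi} J.E. Brothers, W.P. Ziemer, \emph{Minimal rearrangements of Sobolev functions}. J. Reine Angew. Math. {\bf 384} (1988), 153--179.

\bibitem{Cac} T. Cacoullos, \emph{On upper and lower bounds for the variance of a function of a random variable}. Ann. Probab. {\bf 10} (1982), 799--809.

\bibitem{ChLi} W. Chen, C. Li, \emph{Classification of solutions of some nonlinear elliptic equations}. Duke Math. J. {\bf 63} (1991), 615--622.

\bibitem{CEL} G. Ciraolo, P. Esposito, X. Li, \emph{On the classification of solutions to a class of $N$-Liouville equations in $\R^N$}. arXiv:2604.10050.

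\bibitem{DDGL} W. Dai, L. Duan, C. Gui, Y. Li, \emph{Non-radial solutions for the quasi-linear H\'enon type $N$-Laplacian Liouville equation}. arXiv:2607.24012.

\bibitem{DaSc} L. Damascelli, B. Sciunzi, \emph{Harnack inequalities, maximum and comparison principles, and regularity of positive solutions of $m$-Laplace equations}. Calc. Var. Partial Differential Equations {\bf 25} (2006), 139--159.

\bibitem{DMS} M. Degiovanni, A. Musesti, M. Squassina, \emph{On the regularity of solutions in the Pucci--Serrin identity}. Calc. Var. Partial Differential Equations {\bf 18} (2003), 317--334.

\bibitem{dPF} M. del Pino, P. Felmer, \emph{Local mountain passes for semilinear elliptic problems in unbounded domains}. Calc. Var. Partial Differential Equations {\bf 4} (1996), 121--137.

\bibitem{Dib} E. DiBenedetto, \emph{$C^{1+\alpha}$ local regularity of weak solutions of degenerate elliptic equations}. Nonlinear Anal. {\bf 7} (1983), 827--850.

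\bibitem{Esp1} P. Esposito, \emph{A classification result for the quasi-linear Liouville equation}. Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 35} (2018), 781--801.

\bibitem{Esp2} P. Esposito, \emph{Isolated singularities for the $n$-Liouville equation}. Calc. Var. Partial Differential Equations {\bf 60} (2021); arXiv:2008.09595.

\bibitem{EsLu1} P. Esposito, M. Lucia, \emph{Harnack inequalities and quantization properties for the $n$-Liouville equation}. arXiv:2111.11781.

\bibitem{EsLu2} P. Esposito, M. Lucia, \emph{Blow-up profile decomposition and optimal Harnack inequalities for the $n$-Liouville equation}. arXiv:2611.18941.

\bibitem{EsMo} P. Esposito, F. Morlando, \emph{On a quasilinear mean field equation with an exponential nonlinearity}. J. Math. Pures Appl. {\bf 104} (2015), 354--382.

\bibitem{GuMo} C. Gui, A. Moradifam, \emph{The sphere covering inequality and its applications}. Invent. Math. {\bf 214} (2018), 1169--1204.

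\bibitem{Jea} L. Jeanjean, \emph{On the existence of bounded Palais--Smale sequences and application to a Landesman--Lazer-type problem set on $\R^N$}. Proc. Roy. Soc. Edinburgh Sect. A {\bf 129} (1999), 787--809.

\bibitem{KePa} S. Kesavan, F. Pacella, \emph{Symmetry of positive solutions of a quasilinear elliptic equation via isoperimetric inequalities}. Appl. Anal. {\bf 54} (1994), 27--37.

\bibitem{KiVe} S. Kichenassamy, L. V\'eron, \emph{Singular solutions of the $p$-Laplace equation}. Math. Ann. {\bf 275} (1986), 599--615.

\bibitem{KPV} M. Kowalczyk, A. Pistoia, G. Vaira, \emph{Maximal solution of the Liouville equation in doubly connected domains}. arXiv:1808.00127.

\bibitem{KuMi} T. Kuusi, G. Mingione, \emph{Linear potentials in nonlinear potential theory}. Arch. Ration. Mech. Anal. {\bf 207} (2013), 215--246.

\bibitem{Lie} G.M. Lieberman, \emph{Boundary regularity for solutions of degenerate elliptic equations}. Nonlinear Anal. {\bf 12} (1988), 1203--1219.

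\bibitem{Moa} A. Moameni, \emph{A variational principle for problems with a hint of convexity}. C. R. Math. Acad. Sci. Paris {\bf 355} (2017), 1236--1241.

\bibitem{PrTa} J. Prajapat, G. Tarantello, \emph{On a class of elliptic problems in $\R^2$: symmetry and uniqueness results}. Proc. Roy. Soc. Edinburgh Sect. A {\bf 131} (2001), 967--985.

\bibitem{Ser} J. Serrin, \emph{Local behavior of solutions of quasi-linear equations}. Acta Math. {\bf 111} (1964), 247--302.

\bibitem{StTa} M. Struwe, G. Tarantello, \emph{On multivortex solutions in Chern--Simons gauge theory}. Boll. Unione Mat. Ital. Sez. B (8) {\bf 1} (1998), 109--121.

\bibitem{Tol} P. Tolksdorf, \emph{Regularity for a more general class of quasilinear elliptic equations}. J. Differential Equations {\bf 51} (1984), 126--150.

\bibitem{Tur} B. Turkington, \emph{On steady vortex flow in two dimensions, I}. Comm. Partial Differential Equations {\bf 8} (1983), 999--1030.

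\end{thebibliography}

\end{document}
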